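\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Construction of Arbitrary Optical Buffers with a Nearly Minimum Number of Fiber Delay Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optical packet buffers are built from crossbar switches and fiber delay lines (FDLs), and each queueing discipline has so far needed its own construction. We show that one parameter governs the cost of all of them. Let $W(s)$ be the largest number of stored packets each of which could be called for within $s$ slots, and let $\rho=\sum_{s\ge1}W(s)/(s(s+1))$. Consider any discipline of capacity $B$ that can be paused, and that can be emptied as fast as it can be filled. We prove that its exact emulation needs at least $\rho$ FDLs and is possible with $O(\rho\log\log B)$. For any fixed $\delta>0$, if there are at least $(\log B)^\delta$ inputs, then $O(\rho)$ FDLs suffice. This determines the cost of multi-port priority queues and of shared-memory and output-queued switches up to a constant factor. With any number of inputs, $O(\rho)$ FDLs also suffice if a randomized controller may fail with polynomially small probability per slot. For exact emulation, however, some overhead is unavoidable: a priority queue whose priorities drift has $\rho=\Theta(\log B)$ but needs $\log B\,(\log\log B)^{1/2-o(1)}$ FDLs.
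\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} all-optical packet switch has to hold contending packets without converting them to electronic form. The standard method is to circulate them through crossbar Switches and fiber Delay Lines (SDL). A fiber delay line (FDL) returns a packet after a fixed time, whereas a buffer must return it on request. The two have been reconciled one discipline at a time, for multiplexers~\cite{mux}, first in first out (FIFO) and last in first out (LIFO) queues~\cite{fifo,lifo}, shared queues~\cite{shared}, and priority queues~\cite{sa,chiu,datta,tang,cheng22,mimo}.

The priority queue shows how hard even one discipline can be. Sarwate and Anantharam~\cite{sa} proved that one switch with $M$ FDLs supports a buffer size $B$ of at most $2^M+1$, and they achieved $\Theta(M^2)$. After several polynomial improvements~\cite{chiu,datta}, Tang, Wang, Nguyen, Ye and Lu~\cite{tang} reached $B=2^{\Theta(\sqrt M)}$, that is, $M=O(\log^2B)$. They asked about the remaining gap, and about other network elements such as priority queues with many inputs and outputs.

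In this paper, we take up the general question: \emph{given an arbitrary queueing discipline, how many FDLs does it need?} Define the \emph{laxity} of a stored packet as the shortest time within which it could be made to leave. Let $W(s)$ be the largest possible number of stored packets of laxity at most $s$, and define the \emph{load} of the discipline by
\begin{equation}\label{eq:rho}
\rho=\sum_{s\ge1}\frac{W(s)}{s(s+1)}.
\end{equation}
Let $M^*$ be the least number of FDLs that emulate the discipline exactly. For every discipline with $N$ inputs and capacity $B$ that can be paused, and that can be emptied as fast as it can be filled, we prove
\begin{equation}\label{eq:main}
\rho\;\le\;M^*\;\le\;O\!\left(\rho\Big(1+\frac{\log\log B}{\log 2N}\Big)\right).
\end{equation}
Hence $M^*=\Theta(\rho)$ as soon as $N\ge(\log B)^\delta$ for a fixed $\delta>0$. In this range an $N$-input $N$-output priority queue, or an $N\times N$ shared-memory switch, needs $\Theta(N\log(B/N))$ FDLs. For the single-input priority queue, \eqref{eq:main} raises the achievable buffer size from $2^{\Theta(\sqrt M)}$ to $2^{\Omega(M/\log M)}$.

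Two further results explain the doubly logarithmic factor. It disappears for every $N$ if the controller is randomized and may fail with probability $B^{-c}$ per slot, for any fixed $c$. It cannot be removed for exact emulation: we give a discipline with $M^*\ge\rho\,(\log\log B)^{1/2-o(1)}$. The worst-case ratio $M^*/\rho$ is therefore $(\log\log B)^{\Theta(1)}$.

The results rest on three ideas.
\begin{itemize}
\item Packets are kept in levels with exponentially growing delays, as in~\cite{tang}, but are routed by laxity. This reduces every discipline to one task: spreading an arbitrary sparse set of packets evenly over time.
\item We perform this task with a product of expander graphs. An expander on $2^k$ time positions uses $\Theta(k)$ different delays, but each of them only lightly, so many levels can share the same FDLs.
\item Conversely, if there are few FDLs, then there are many frequencies such that each FDL disturbs at most one of them. An adversary uses these frequencies to bunch urgent packets together in time.
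\end{itemize}

Sec.~\ref{sec:pre} gives the model. Sec.~\ref{sec:con} presents the construction, whose correctness and cost are proved in Secs.~\ref{sec:proof} and~\ref{sec:conc}. Sec.~\ref{sec:lower} proves the lower bounds. Sec.~\ref{sec:rel} reviews related work and Sec.~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions and Basic Network Elements}

We use the model of~\cite{sa,tang}. Time is divided into slots $0,1,2,\dots$, and a link carries at most one packet per slot. A \emph{crossbar switch} has no memory and can realize any permutation of its links in each slot. An \emph{FDL with delay $d\ge1$} accepts at most one packet per slot and returns it $d$ slots later. Packets cannot be copied.

An \emph{SDL system} is a single switch in which $M$ outputs are joined to $M$ inputs by FDLs, the other links being external. A network of several switches and FDLs can be merged into this form without adding FDLs, so we describe systems in parts and count only FDLs. Logarithms are to base 2, and implied constants are absolute unless a fixed parameter is named.

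\subsection{Buffers}

\begin{definition}[\textbf{Buffer}]
A \emph{buffer} with $N$ inputs and capacity $B\ge2N$ is a deterministic rule of the following kind. It starts empty. Its input in each slot consists of at most $N$ arriving packets, with arbitrary labels, and a control word. A finite sequence of inputs is a \emph{history}. From the history through slot $t$, the rule determines which stored or arriving packets leave in slot $t$, and on which output links. Each output link carries at most one packet, and loss links count as output links. At most $B$ packets are stored at the end of any slot.
\end{definition}

In an SDL system, the setting of the switch in slot $t$ may depend on the history through slot $t$. The system \emph{emulates} the buffer if its outputs agree with those of the buffer on every history. We write $M^*$ for the least number of FDLs in such a system.

A system whose controller has private random bits \emph{$\epsilon$-emulates} the buffer if, for every fixed input sequence and every $T$, its outputs in the first $T$ slots are all correct with probability at least $1-\epsilon T$.

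\subsection{Laxity and Load}

\begin{definition}[\textbf{Laxity}]
Fix a history through slot $t$. If packet $p$ leaves in slot $t$, put $\lambda_t(p)=0$. If $p$ is stored at the end of slot $t$, let $\lambda_t(p)$ be the least $s\ge1$ such that some continuation of the history makes $p$ leave in slot $t+s$, or $\infty$ if there is none. Let $W(s)$ be the maximum, over all histories, of the number of stored packets with laxity at most $s$. The \emph{load} $\rho$ is given by \eqref{eq:rho}.
\end{definition}

If $p$ is present in slots $t\le t'$, the definition gives
\begin{equation}\label{eq:lip}
\lambda_{t'}(p)\ge\lambda_t(p)-(t'-t).
\end{equation}
Laxities may increase arbitrarily. Throughout we put
\[
L=\lceil\log(B/N)\rceil,\qquad \hat\rho=\rho+NL .
\]

A buffer is \emph{pausable} if every history can be extended by a slot, called a pause, in which no stored packet leaves and the laxity of no stored packet increases. It is \emph{balanced} if $W(s)\ge\min(Ns,B)$ for all $s$. This holds if a full buffer can be emptied at $N$ packets per slot. Our upper bounds need neither property.

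For $1\le\kappa\le B/2$, substitution in \eqref{eq:rho} shows that
\begin{equation}\label{eq:kappa}
W(s)=\min(\kappa s,B)\ \ \Rightarrow\ \ \rho=\Theta(\kappa\log(B/\kappa)).
\end{equation}
In particular, $\hat\rho=O(\rho)$ for every balanced buffer.

In a \emph{priority queue}~\cite{tang}, a departure request releases the packet of highest priority, and an overflow pushes out the packet of lowest priority. The packet of rank $r$ can depart after $r$ slots, or be pushed out after $B+1-r$ slots. Its laxity is the smaller of these numbers, so $W(s)=\min(2s,B)$. The same count gives the other rows of Table~\ref{tab}. All these buffers are balanced, an empty input is a pause, and each $W(s)$ is attained by a history of at most $B$ slots.

\begin{table}[t]
\centering
\caption{Buffers with $W(s)=\min(\kappa s,B)$. Departures are on request.}
\label{tab}
\begin{tabular}{p{6.2cm}c}
\toprule
Buffer of total capacity $B$ & $\kappa$\\
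\midrule
Priority queue & $2$\\[2pt]
Priority queue with $N$ arrival, $N$ departure and $N$ loss links & $2N$\\[2pt]
$k$ FIFO queues in a shared memory, with one arrival and one departure (from any queue) per slot; arrivals are refused when it is full & $k$\\[2pt]
$N\times N$ shared-memory switch with priority service at each output; arrivals are refused when it is full & $N$\\[2pt]
$N\times N$ output-queued switch with a push-out priority queue of size $B/N$ at each output & $N(N+1)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Construction of Optical Buffers}\label{sec:con}

\subsection{Motivation}

A packet of laxity about $2^j$ can safely be put away for about $2^j$ slots. There are roughly $W(2^j)$ such packets at most, so about $W(2^j)/2^j$ FDLs of that length have room for them. Summing over $j$ gives $\Theta(\rho)$.

The difficulty is that these packets may reach the switch in bursts. The following element removes the bursts. A \emph{$j$-frame} is a set of slots $[i2^j,(i+1)2^j)$, and $i$ is its index.

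\begin{definition}[\textbf{Concentrator}]
A \emph{$(j,w)$-concentrator} has $10w$ input links and $2w$ output links. As long as no completed $j$-frame has brought it more than $w2^j$ packets, every packet that enters in frame $i$ leaves in frame $i+9$.
\end{definition}

\subsection{Description of the Construction}

\subsubsection{Structure}
For $0\le j\le L$, define
\[
z_j=2^{-j}W(100\cdot2^j)+40N,\quad
w_j=\Big\lceil\max_{0\le i\le L}2^{-|i-j|}z_i\Big\rceil .
\]
Then $w_j\ge z_j$ and $w_{j\pm1}\le2w_j$. The terms of \eqref{eq:rho} with $100\cdot2^j\le s<200\cdot2^j$ sum to at least $W(100\cdot2^j)/(200\cdot2^j)$. Hence
\begin{equation}\label{eq:sum}
\sum_{j=0}^Lw_j\le3\sum_{j=0}^Lz_j+L+1=O(\hat\rho).
\end{equation}

The system has levels $0,1,\dots,L$. Level $j\ge1$ contains three $(j,w_j)$-concentrators, called \emph{down}, \emph{stay} and \emph{up}. Their outputs lead to levels $j-1$, $j$ and $j+1$, respectively. Level $L$ has no up concentrator. Level 0 contains $w_0$ \emph{stay} FDLs leading to level 0 and $w_0$ \emph{up} FDLs leading to level 1, all with delay 1. Arriving packets enter level 0.

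At most $2w_{j-1}+2w_j+2w_{j+1}\le10w_j$ links lead to a level $j\ge1$. Thus the packets entering it in one slot can be distributed among its concentrators in any way.

\subsubsection{Routing Policy}
Suppose that $p$ enters level $j$ in slot $t$, and let $\lambda=\lambda_t(p)$.
\begin{itemize}
\item If $j=0$ and $\lambda=0$, then $p$ leaves on the output link that the buffer prescribes.
\item If $j\ge1$ and $\lambda<30\cdot2^j$, then $p$ moves down.
\item If $j<L$ and $\lambda\ge50\cdot2^j$, then $p$ moves up.
\item Otherwise $p$ makes a stay move.
\end{itemize}

\begin{theorem}\label{thm:emul}
This system emulates the given buffer.
\end{theorem}

The proof is in Sec.~\ref{sec:proof}.

\subsection{Construction Cost}

The next lemma, proved in Sec.~\ref{sec:conc}, bounds the joint cost of the concentrators.

\begin{lemma}\label{lem:conc}
Let $w_1,\dots,w_L$ be positive integers with sum at most $\Sigma$. Suppose that up to three $(j,w_j)$-concentrators are needed for each $j$.
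\begin{enumerate}
\item[(a)] Those with $j\le J$ can be built with $O(\Sigma+J^2)$ FDLs.
\item[(b)] For any integer $R\ge2$, all of them can be built with $O((\Sigma+LR)(1+\log_RL))$ FDLs.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:upper}
Every buffer satisfies
\[
M^*=O\!\left(\hat\rho\Big(1+\frac{\log L}{\log(2+\hat\rho/L)}\Big)\right).
\]
The delays of the FDLs depend only on $N$, $B$ and $W$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:emul}, \eqref{eq:sum}, and Lemma~\ref{lem:conc}(b) with $R=\lceil2+\hat\rho/L\rceil$.
\end{proof}

Since $\hat\rho/L\ge N$, this gives the upper bound in \eqref{eq:main} for balanced buffers. A variant, also proved in Sec.~\ref{sec:conc}, has only constant overhead.

\begin{theorem}\label{thm:rand}
For $0<\epsilon\le1/2$, every buffer can be $\epsilon$-emulated with $O(\hat\rho+\log(1/\epsilon))$ FDLs.
\end{theorem}

\begin{remark}
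We count optical hardware only and have not optimized the constants, which are large. Given the laxities, the controller has to compute maximum flows and bipartite edge colorings.
\end{remark}

\section{Proof of Theorem~\ref{thm:emul}}\label{sec:proof}

As long as no level $j$ has received more than $w_j2^j$ packets in a $j$-frame, the system has the following property.
\begin{itemize}
\item[(T)] A move chosen at level $j$ delivers the packet to its next level after at least $2^j$ and at most $10\cdot2^j$ slots.
\end{itemize}
The next two lemmas use only the routing policy and the assumption that (T) has held so far.

\subsection{Laxity on Entry}

\begin{lemma}\label{lem:entry}
A packet entering a level $j\ge1$ has laxity at least $20\cdot2^j$. A packet that is due to leave in slot $t$ enters level 0 in slot $t$.
\end{lemma}
\begin{proof}
We use induction on time. By (T) and \eqref{eq:lip}, a move from level $i$ lowers the laxity by at most $10\cdot2^i$. After a down, stay or up move from a level $i\ge1$, the laxity is therefore at least $10\cdot2^i$, $20\cdot2^i$ or $40\cdot2^i$, respectively. After an up move from level 0 it is at least 49. This proves the first statement.

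It also shows that no packet falls due during or at the end of any of these moves. A packet due in slot $t$ therefore either arrives in slot $t$ or is completing a stay move at level 0.
\end{proof}

\subsection{No Overflow}

\begin{lemma}\label{lem:count}
For each level $j$ and each $j$-frame $F$ there is a set $A_{j,F}$ of at most $w_j2^j$ packets, determined by the input sequence alone, that contains every packet entering level $j$ during $F$. No packet enters level $j$ twice during $F$.
\end{lemma}
\begin{proof}
The last statement follows from (T). Let $T$ be the first slot of $F$. For $j=L$, take the packets that are stored just before slot $T$ or arrive during $F$. There are at most $B+N2^L\le2N2^L$ of them.

Let $j<L$ and $T_0=T-30\cdot2^j-1$. Let $A_{j,F}$ consist of
\begin{itemize}
\item the packets that arrive after slot $T_0$ and by the end of $F$, and
\item the packets stored at the end of slot $T_0$ with laxity at most $100\cdot2^j$.
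\end{itemize}
Then $|A_{j,F}|\le31N2^j+W(100\cdot2^j)\le w_j2^j$.

Suppose that $p$ enters level $j$ during $F$. Consider the maximal, possibly empty, run of up moves that ends with this entry. It lasts at most $10\sum_{i<j}2^i<10\cdot2^j$ slots. If it begins with the arrival of $p$, then $p\in A_{j,F}$.

Otherwise the run is preceded by a stay move at a level $i\le j$ or by a down move from a level $i\le j+1$. Let $t'$ be the slot in which that move was chosen. The routing policy gives $\lambda_{t'}(p)<60\cdot2^j$. The move takes at most $20\cdot2^j$ slots, so $0<t'-T_0\le31\cdot2^j$. Either $p$ arrived after slot $T_0$, or \eqref{eq:lip} gives $\lambda_{T_0}(p)\le91\cdot2^j$. In both cases $p\in A_{j,F}$.
\end{proof}

\subsection{Completing the Proof}

Suppose that some level $j$ receives more than $w_j2^j$ packets in a $j$-frame, and take such a frame that ends earliest. Property (T) holds until it ends, which contradicts Lemma~\ref{lem:count}. So (T) always holds, and no packet collides or is lost. By Lemma~\ref{lem:entry} and the routing policy, each packet leaves in the prescribed slot on the prescribed link. \hfill$\square$

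\section{Construction of Concentrators}\label{sec:conc}

\subsection{Routing Through a Product of Expanders}

We need a special case of the Alon--Roichman theorem~\cite{ar}. For each $k\ge1$ there is a multiset $G_k$ of $216k$ residues modulo $2^k$ such that, for every $\xi\not\equiv0\pmod{2^k}$,
\begin{equation}\label{eq:bias}
\Big|\frac1{|G_k|}\sum_{r\in G_k}e^{2\pi\mathrm i\xi r/2^k}\Big|\le\frac14 .
\end{equation}
To see this, choose the residues independently and uniformly. By Hoeffding's inequality, the real and the imaginary part each exceed $1/6$ in absolute value with probability at most $2e^{-3k}$. A union bound suffices, since $4\cdot2^ke^{-3k}<1$. We fix one $G_k$ for each $k$.

Let $V=\mathbb Z_{2^{k_1}}\times\dots\times\mathbb Z_{2^{k_m}}$, and let $c$ be a positive integer. Form a network whose layers $V_0,\dots,V_m$ are copies of $V$. For each $x\in V_{a-1}$ and each $r\in G_{k_a}$, there is an arc from $x$ to the vertex of $V_a$ obtained by adding $r$ to coordinate $a$. Its capacity is $\lceil20c/|G_{k_a}|\rceil$.

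The point of the next lemma is that its constants do not depend on $m$.

\begin{lemma}\label{lem:flow}
Place at most $c|V|$ packets on $V_0$, with at most $10c$ at any vertex. Then they can be routed to $V_m$, within the arc capacities, so that at most $2c$ end at any vertex.
\end{lemma}
\begin{proof}
First let $S,S'\subseteq\mathbb Z_{2^k}$ have densities $\sigma,\sigma'$. Put $u=\sigma(1-\sigma')$ and $v=\sigma'(1-\sigma)=u+\sigma'-\sigma$. Let $x\in\mathbb Z_{2^k}$ and $r\in G_k$ be uniform and independent. By \eqref{eq:bias}, Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Pr[x\in S,\ x+r\notin S']\ge u-\tfrac14\sqrt{uv}\ge\tfrac u2-\tfrac v{32}.
\]
Therefore
\begin{equation}\label{eq:one}
2\Pr[x\in S,\ x+r\notin S']\ge\tfrac{15}{16}u-\tfrac1{16}(\sigma'-\sigma).
\end{equation}

Now join a source to each $x\in V_0$ by an arc whose capacity is the number $f(x)$ of packets at $x$. Join each vertex of $V_m$ to a sink by an arc of capacity $2c$. Consider a cut whose source side meets $V_a$ in a set $S_a$ of density $\sigma_a$. Let $P_a$ be the fraction of the arcs from $V_{a-1}$ to $V_a$ that start in $S_{a-1}$ and end outside $S_a$. Let $\varphi=|V|^{-1}\sum_{x\in S_0}f(x)$, so that $\varphi\le c$ and $\varphi\le10c\sigma_0$. By the integral max-flow min-cut theorem, it suffices to show that
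\begin{equation}\label{eq:cut}
20c\sum_{a=1}^mP_a+2c\sigma_m\ge\varphi .
\end{equation}

Let $X_0$ be uniform on $V$, and obtain $X_a$ from $X_{a-1}$ by resampling coordinate $a$ uniformly. Put $U_a=\Pr[X_{a-1}\in S_{a-1},\,X_a\notin S_a]$. Fix all coordinates other than $a$, apply \eqref{eq:one}, and average over the fixed coordinates. This gives
\[
2P_a\ge\tfrac{15}{16}U_a-\tfrac1{16}(\sigma_a-\sigma_{a-1}).
\]
Since $X_0$ and $X_m$ are independent,
\[
\sum_aU_a\ge\Pr[X_0\in S_0,\ X_m\notin S_m]=\sigma_0(1-\sigma_m).
\]
Summing over $a$, we obtain $2\sum_aP_a\ge\sigma_0(1-\sigma_m)-\sigma_m/16$. Hence
\[
20c\sum_aP_a\ge\varphi(1-\sigma_m)-c\sigma_m\ge\varphi-2c\sigma_m,
\]
which is \eqref{eq:cut}.
\end{proof}

\subsection{Sharing FDLs}

Divide time into \emph{blocks} of $b$ slots, numbered from 0. We first show that the packets of a block can be switched as if they had arrived together. The proof uses the edge-coloring argument familiar from Clos networks~\cite{benes}.

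\begin{lemma}\label{lem:block}
With $O(n+b)$ FDLs one can build an element with $n$ input and $n$ output links that behaves as follows. At the end of each block, the packets that entered in it are assigned arbitrarily to output links, at most $b$ to each. They leave on these links three blocks later.
\end{lemma}
\begin{proof}
Delay each input link by $b$ slots, so that the assignment is known in advance. Give distinct slots of the output block to the packets assigned to the same link. Regard a packet as an edge from its input slot $y$ to its output slot $y'$, where $y,y'\in\{0,\dots,b-1\}$. This bipartite multigraph has maximum degree at most $n$.

Split each vertex into $\lceil n/b\rceil$ vertices of degree at most $b$. By K\H{o}nig's theorem, the resulting graph has a proper edge coloring with colors $0,\dots,b-1$. Each original vertex then meets at most $\lceil n/b\rceil$ edges of each color.

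Take two banks, each with $\lceil n/b\rceil$ FDLs of every delay $1,\dots,2b-1$. A packet of color $u$ receives delay $b+u-y$ in the first bank and delay $b+y'-u$ in the second. Packets that need the same delay in the same slot share $(y,u)$ in the first bank, and share $(u,y')$ in the second. So there are enough FDLs. The total delay is $3b+y'-y$, as required.
\end{proof}

A \emph{channel} with integer delay $d\ge4$ and capacity $\gamma$ accepts up to $\gamma$ packets per block and presents them $d$ blocks later. A \emph{pool} consists of channels, at most $n$ input links, and at most $n$ output links. At the end of each block, the packets presented in that block by the channels and the input links are assigned to channels or output links. The assignment is arbitrary, subject to the channel capacities and to a limit of $b$ per output link. Packets assigned to output links leave three blocks later.

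\begin{lemma}\label{lem:pool}
A pool whose channels have total capacity $\Gamma$ and $E$ distinct delays can be built with $O(\Gamma/b+E+n+b)$ FDLs.
\end{lemma}
\begin{proof}
Let $\Gamma_d$ be the total capacity of the channels with delay $d$. Provide $\lceil\Gamma_d/b\rceil$ FDLs with delay $(d-3)b$ for them. Attach all these FDLs and the external links to one element from Lemma~\ref{lem:block}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conc}}

We first realize one $(j,w)$-concentrator in a pool. Suppose that $2^j=b2^h$ with $h\ge1$, and choose \emph{cut points} $0=e_0<e_1<\dots<e_m=h$. Number the blocks of a frame by $x\in\{0,\dots,2^h-1\}$. Let coordinate $a$ of $x$ be the integer formed by its binary digits in positions $e_{a-1},\dots,e_a-1$. This identifies the blocks of a frame with the set $V$ above, where $k_a=e_a-e_{a-1}$. We use the network with $c=wb$.

Adding $r\in[0,2^{k_a})$ to coordinate $a$ changes $x$ by $r2^{e_{a-1}}$ or by $r2^{e_{a-1}}-2^{e_a}$. For each stage $a$ and each $r\in G_{k_a}$, we provide two channels of capacity $\lceil20wb/|G_{k_a}|\rceil$, with delays
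\begin{equation}\label{eq:delays}
3\cdot2^{e_a}+r2^{e_{a-1}}\quad\text{and}\quad2\cdot2^{e_a}+r2^{e_{a-1}}.
\end{equation}

Each input link is delayed by one frame before it reaches the pool. The packets of frame $i$ are thus all known before any of them is routed. They satisfy the hypothesis of Lemma~\ref{lem:flow}, and we send them along the paths given by that lemma. Put $\tau_a=3(2^{e_1}+\dots+2^{e_a})$. By \eqref{eq:delays}, we can have a packet at vertex $x\in V_a$ presented in block
\[
(i+1)2^h+x+\tau_a .
\]
For fixed $a$, this number determines $(i,x)$. So in each block a channel receives the packets of only one arc, and its capacity is respected.

At most $2wb$ packets per block are presented at layer $V_m$, and they are assigned to the $2w$ output links. Since $\tau_m+3<6\cdot2^h$, we can add to each output link an FDL that delays it by $8\cdot2^h-\tau_m-3$ blocks. The packets then leave in frame $i+9$. This gives a concentrator, at a cost of $12w$ FDLs outside the pool.

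\emph{Part (a).} Use one pool with $b=1$, and a single stage for each concentrator. The channels for level $j$ have total capacity $O(w_j+j)$. Lemma~\ref{lem:pool} gives the bound.

\emph{Part (b).} Let $J=\lceil\log L\rceil$ and $b=2^J$, so that $L\le b<2L$. By part (a), the levels $j\le J$ cost $O(\Sigma+L)$ FDLs. All other levels share one pool with block length $b$. Put $m_0=\lfloor\log_RL\rfloor+1$. For level $j$ we have $h=j-J\le L$, and we take as cut points the distinct numbers among
\[
R^a\lfloor h/R^a\rfloor,\qquad a=0,1,\dots,m_0 .
\]
There are at most $m_0$ stages. Each has total capacity at most $2(20w_jb+216L)=O(w_jb)$. Thus $\Gamma/b=O(m_0\Sigma)$.

It remains to count distinct delays. By \eqref{eq:delays}, the delays of a stage depend only on its interval of digit positions, and an interval of length $k$ contributes at most $432k$ delays. For fixed $a<m_0$, consider the interval
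\[
\big[\,R^{a+1}\lfloor h/R^{a+1}\rfloor,\ R^a\lfloor h/R^a\rfloor\,\big).
\]
It has length less than $R^{a+1}$, is determined by $\lfloor h/R^a\rfloor$, and is empty if $\lfloor h/R^a\rfloor=0$. Over all levels, at most $L/R^a$ nonempty intervals therefore occur for this $a$, and they contribute $O(LR)$ delays. Hence $E=O(m_0LR)$. Lemma~\ref{lem:pool}, with $n=O(\Sigma)$, completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rand}}

Let $J\ge2$ be the least integer such that $b=2^J\ge3\ln((L+1)/\epsilon)$. Build the levels $j<J$ as before, using Lemma~\ref{lem:conc}(a). This costs $O(\hat\rho+b)$ FDLs, and we are done if $J>L$.

Otherwise, all levels $j\ge J$ are placed in one pool with block length $b$. Put $h=j-J$. Level $j$ now consists of two channels of capacity $2w_jb$, with delays $4\cdot2^h$ and $5\cdot2^h$. The pool takes its input from the up concentrator of level $J-1$, and has $2w_J$ output links leading to that level. A packet enters a level $j\ge J$ in the slot in which it is presented, and its move is chosen by the same routing policy as before.

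Each packet $p$ receives an independent uniform phase $\phi_p$ modulo $2^{L+1}$. We maintain the following invariant: $p$ enters level $j\ge J$ only in blocks whose number is congruent to $\phi_p$ modulo $2^{j-J}$. This is no restriction for $j=J$. At level $j$, exactly one of the two channels presents $p$ in a block congruent to $\phi_p$ modulo $2^{h+1}$, and $p$ takes that channel. The invariant then holds whichever move was chosen.

A move from level $j\ge J$ takes between $3\cdot2^j$ and $9\cdot2^j$ slots, including a possible exit from the pool. So (T), and with it Lemmas~\ref{lem:entry} and~\ref{lem:count}, holds until a channel overflows. A $J$-frame is a single block, so each channel of level $J$ receives at most $w_Jb$ packets per block. The output links of the pool therefore suffice.

Fix a level $j\ge J$ and a block in a $j$-frame $F$. The packets entering the level in this block belong to $A_{j,F}$ and have a prescribed phase modulo $2^h$. The set $A_{j,F}$ does not depend on the phases. Hence the number of its members with that phase is binomial, with mean at most $w_j2^j/2^h=w_jb$. By the Chernoff bound, it exceeds $2w_jb$ with probability at most $e^{-b/3}\le\epsilon/(L+1)$. A union bound over levels and blocks shows that the first $T$ slots are correct with probability at least $1-\epsilon T$.

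By Lemma~\ref{lem:pool} and \eqref{eq:sum}, the pool costs $O(\hat\rho+b)=O(\hat\rho+\log(1/\epsilon))$ FDLs. \hfill$\square$

\section{Lower Bounds}\label{sec:lower}

We repeatedly use the delay condition of~\cite{sa}, in the following form. A packet with laxity at most $s$ at the end of slot $t$ must next reach the switch by slot $t+s$. Otherwise some continuation calls for it while it is inside an FDL.

\subsection{The Load Is a Lower Bound}

\begin{theorem}\label{thm:lower}
Suppose that FDLs with delays $d_1,\dots,d_M$ emulate a pausable buffer. Then
\begin{equation}\label{eq:store}
\sum_{i:\,d_i\le s}d_i\ge W(s)\quad\text{for all }s,
\end{equation}
and $M\ge\rho$.

Suppose instead that they $\epsilon$-emulate it, that each $W(s)$ with $s\le B$ is attained by a history of at most $H$ slots, and that $\epsilon B(B+1)(H+2B)<1$. Then $M\ge\rho-1$.
\end{theorem}
\begin{proof}
Take a history after which $W(s)$ stored packets have laxity at most $s$, and append $s$ pauses. By the delay condition, each of these packets reaches the switch during the pauses, and every FDL that it enters during them has delay at most $s$. At the end, all $W(s)$ packets are in such FDLs. An FDL with delay $d$ holds at most $d$ packets, so \eqref{eq:store} follows. Since $\sum_{s\ge d}1/(s(s+1))=1/d$,
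\[
M=\sum_{s\ge1}\frac1{s(s+1)}\sum_{i:\,d_i\le s}d_i\ge\rho .
\]

For $s\le B$, this argument uses correctness on at most $W(s)(s+1)\le B(B+1)$ input sequences, one for each packet and each time at which the delay condition is applied. Each has length at most $H+2B$. Under the second set of hypotheses, some choice of the random bits is correct on all of them. So \eqref{eq:store} holds for $s\le B$. The terms of \eqref{eq:rho} with $s>B$ sum to less than 1.
\end{proof}

This completes the proof of \eqref{eq:main}.

\begin{corollary}\label{cor:table}
For each buffer in Table~\ref{tab} with $B\ge2\kappa$, we have $M^*=\Omega(\kappa\log(B/\kappa))$ and
\[
M^*=O\!\left(\kappa\log\frac B\kappa\cdot\Big(1+\frac{\log\log B}{\log2\kappa}\Big)\right).
\]
The two bounds have the same order if $\kappa\ge(\log B)^\delta$ for a fixed $\delta>0$. For fixed $c>3$ and large $B$, the least number of FDLs for $B^{-c}$-emulation is $\Theta(\kappa\log(B/\kappa))$, whatever the value of $\kappa$.
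\end{corollary}
\begin{proof}
We have $\log B\le\log(2\kappa)\log(B/\kappa)$. By \eqref{eq:kappa}, this gives $\log B=O(\rho)$ and $\rho/L=\Omega(\kappa/\log2\kappa)$. Apply Theorems~\ref{thm:upper}, \ref{thm:rand} and~\ref{thm:lower}, the last with $H=B$.
\end{proof}

\begin{remark}
For the priority queue, \eqref{eq:store} also lowers the exponential bound quoted in the introduction to $B\le2(3/2)^M-2$. Order the delays increasingly and let $D_k=d_1+\dots+d_k$. If $D_k<B$, then \eqref{eq:store} with $s=d_{k+1}-1$ gives $D_k\ge2(d_{k+1}-1)$. Hence $D_{k+1}+2\le\frac32(D_k+2)$, and the bound follows.
\end{remark}

\subsection{Exact Emulation Can Cost More Than the Load}

A \emph{drifting priority queue} is a priority queue in which, at the end of each slot, the control word may exchange any disjoint pairs of packets with adjacent ranks. A rank then changes by at most two per slot, so $\min(s,B)\le W(s)\le4s$. This buffer is pausable and balanced, and $\rho=\Theta(\log B)$. As in an ordinary priority queue, the packet of rank $r$ has laxity at most $r$.

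\begin{theorem}\label{thm:drift}
The drifting priority queue satisfies
\[
M^*=\Omega\!\left(\log B\cdot\frac{\sqrt{\log\log B}}{(\log\log\log B)^2}\right).
\]
\end{theorem}

Let $\ell=\lfloor\log B\rfloor$ be large, and put
\[
C=\sqrt{\log\ell},\qquad K=\lceil72\log\log\ell\rceil .
\]
Let $m=gK$ be the largest multiple of $K$ not exceeding $\log\ell/(3\log\log\ell)$. Fix an emulating system. We may assume that $M\le C\ell$, since otherwise the theorem holds.

The adversary fills the queue and from then on only exchanges ranks. A \emph{hop} is the entry of a packet into an FDL. There are at most $M$ hops per slot, and the adversary will force a high rate of hops. The system is deterministic, so the adversary may base its choices on the positions of the packets.

\subsubsection{Zones}
Call an integer $j\in[\ell/2,\ell]$ \emph{sparse} if, for every integer $k\ge1$, at most $8Ck$ FDLs have delay in $(2^{j-k},2^j]$.

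Take the largest $j$ that is not sparse, together with a witness $k$. Discard the integers in $(j-k,j]$ and repeat. The witnessing ranges of delays are disjoint, so at most $M/(8C)\le\ell/8$ integers are discarded. At least $\ell/4$ integers are therefore sparse. Select at least $\ell/(24K)$ of them, pairwise at least $5K+1$ apart.

For a selected $j$, put $n_i=2^{j-1-5i}$ for $0\le i\le K$. The \emph{zone} of $j$ is the set of ranks $n_K+1,\dots,n_K+n_0$. It lies in $(2^{j-1-5K},2^j]$, so the zones are disjoint. The adversary acts on all zones in parallel and never moves a packet out of its zone. We now fix one zone. Every hop of one of its packets has delay at most $2^j$.

\subsubsection{Frequencies}
Write $\|y\|$ for the distance from $y$ to the nearest integer.

\begin{lemma}\label{lem:freq}
There are positive reals $\theta_1,\dots,\theta_m$ with the following properties. For any phases $\psi_1,\dots,\psi_m$, let $\Phi(x)=\sum_{a=1}^m\cos(2\pi\theta_ax+\psi_a)$.
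\begin{enumerate}
\item[(i)] If an FDL has delay $d\le2^j$, then $|\Phi(x+d)-\Phi(x)|\le10$ for all $x$.
\item[(ii)] Among any $2n_K$ consecutive integers, the fraction with $\Phi(x)\ge\sqrt{mK}/6$ is at most $2e^{-K/72}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=\lceil10C\log m\rceil\le(\log\ell)^2$ and $k_a=8mQ^{a-1}$. Then $k_{m+1}\le8m\ell^{2/3}\le j$.

Let $\nu\le8Ck_a$ be the number of FDLs with delay $d\in(2^{j-k_a},2^j]$. By Dirichlet's simultaneous approximation theorem, there is an integer $q$ with $1\le q\le m^\nu$ such that $\|q2^{k_a-j}d\|\le1/m$ for all these $d$. Put $\theta_a=q2^{k_a-j}$. Since $k_{a+1}\ge k_a+8Ck_a\log m+\log m$,
\begin{equation}\label{eq:theta}
2^{k_a-j}\le\theta_a\le2^{k_{a+1}-j}/m .
\end{equation}

It follows that, for a delay $d\le2^j$, we have $\|\theta_ad\|\le1/m$ unless $d\in(2^{j-k_{a+1}},2^{j-k_a}]$. The exception occurs for at most one $a$. Thus $\sum_a\|\theta_ad\|\le3/2$, and $\Phi$ changes by at most $3\pi$. This proves (i).

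For (ii), note that \eqref{eq:theta} gives $\theta_{a+1}\ge3\theta_a$, $\theta_m\le1/m$, and $\theta_1n_K\ge2^{8m-1-5K}\ge3^m$. For $\beta>0$, convexity gives
\[
e^{\beta\Phi(x)}\le(\cosh\beta)^m\prod_{a=1}^m\big(1+\tanh\beta\,\cos(2\pi\theta_ax+\psi_a)\big).
\]
The product expands into 1 and fewer than $3^m$ terms $\alpha e^{2\pi\mathrm i\omega x}$. Here $|\alpha|\le1$, and $\omega$ is a nontrivial combination of the $\theta_a$ with coefficients $0,\pm1$, so $\theta_1/2\le|\omega|\le1/2$. By the geometric series formula, the average of such a term over $2n_K$ consecutive integers has modulus at most $1/(4n_K|\omega|)\le3^{-m}$. The average of $e^{\beta\Phi}$ is therefore at most $2(\cosh\beta)^m\le2e^{m\beta^2/2}$. Markov's inequality with $\beta=\sqrt{K/m}/6$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:select}
Given any $g$ of the frequencies and any finite list of integers $x$, there are phases for which at least $1/16$ of the list satisfies $\sum_a\cos(2\pi\theta_ax+\psi_a)\ge\sqrt{g/8}$. The sum is over the given frequencies.
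\end{lemma}
\begin{proof}
Choose the phases independently and uniformly. For fixed $x$, the sum $Z$ is symmetric, with $\mathbb EZ^2=g/2$ and $\mathbb EZ^4\le3(g/2)^2$. The Paley--Zygmund inequality gives $\Pr[Z^2\ge g/8]\ge3/16$. Hence $\Pr[Z\ge\sqrt{g/8}]\ge3/32$. Now average over the list.
\end{proof}

\subsubsection{Forcing Hops}
The adversary plays in \emph{rounds}. At the start of a round, let $x_p$ be the next slot in which packet $p$ reaches the switch. At any later moment, the next such slot is $x_p$ plus the delays of the hops that $p$ has made in the round. Call $p$ \emph{fresh} if it has made at most $\eta=\sqrt{mK}/60$ hops in the round, and \emph{stale} otherwise.

\begin{lemma}\label{lem:force}
Let $0\le i\le K$. Suppose that, at some moment of a round, a set $P$ occupies the first $n_i$ ranks of the zone. Suppose also that there are phases with
\[
\sum_{a=1}^{ig}\cos(2\pi\theta_ax_p+\psi_a)\ge i\sqrt{g/8}\quad\text{for all }p\in P .
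\]
Then, by permuting only these ranks, the adversary can ensure within $(32(K-i)+2)n_i$ slots that at least half of $P$ is stale.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=K$, the adversary waits for $2n_K$ slots. The ranks of $P$ are at most $2n_K$. So after the wait, every $p\in P$ is in an FDL with delay at most $2n_K$, and its next visit $x'_p$ lies in the next $2n_K$ slots. If $p$ is fresh, Lemma~\ref{lem:freq}(i) gives
\[
\Phi(x'_p)\ge\sqrt{mK/8}-10\eta\ge\sqrt{mK}/6 .
\]
Packets in the same FDL have different values of $x'_p$. By Lemma~\ref{lem:freq}(ii), each FDL thus contains at most $4n_Ke^{-K/72}$ fresh packets of $P$.

Since $j$ is sparse, at most $48CK$ FDLs have delay in $(2^{j-6K},2^j]$. The shorter FDLs together hold at most
\[
\sum_{k\ge6K}8C(k+1)2^{j-k}=32C(6K+2)2^{-K}n_K
\]
packets. The fresh fraction of $P$ is therefore at most
\[
192CKe^{-K/72}+32C(6K+2)2^{-K}.
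\]
This is less than $1/2$ for large $\ell$, because $e^{-K/72}\le1/\log\ell$.

Now let $i<K$. While more than half of $P$ is fresh, the adversary repeats the following steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:select} to the values $x_p$ of the fresh packets of $P$ and the frequencies $\theta_{ig+1},\dots,\theta_{(i+1)g}$. This gives new phases for these frequencies, and a set $P'$ of $n_i/32=n_{i+1}$ fresh packets that satisfies the inequality for $i+1$.
\item Move $P'$ to the first $n_{i+1}$ ranks of the zone. Odd--even transposition sort~\cite{knuth} does this in $n_i$ slots.
\item Apply the induction hypothesis to $P'$.
\end{enumerate}
Each repetition turns at least $n_i/64$ fresh packets of $P$ stale, so there are at most 32 repetitions. Together they take at most
\[
32n_i+32\big(32(K-i-1)+2\big)n_{i+1}=(32(K-i)+2)n_i
\]
slots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
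A round consists of applying Lemma~\ref{lem:force} with $i=0$, where the inequality is trivial. It lasts at most $34Kn_0$ slots and contains at least $\eta n_0/2$ hops by packets of the zone. Playing rounds one after another forces at least $\eta/(68K)$ hops per slot in the long run. The zones contain disjoint sets of packets, so
\[
M\ge\frac{\ell}{24K}\cdot\frac{\eta}{68K}
=\Omega\Big(\frac{\ell\sqrt m}{K^{3/2}}\Big)
=\Omega\Big(\frac{\ell\sqrt{\log\ell}}{(\log\log\ell)^2}\Big).\qedhere
\]
\end{proof}

\begin{remark}
By Theorem~\ref{thm:rand}, the same buffer can be $B^{-c}$-emulated with $O(\log B)$ FDLs for any fixed $c$. Zero error is thus more expensive, by an unbounded factor, than polynomially small error. Also, a design whose correctness uses only the fact that ranks change by a bounded amount per slot would apply to the drifting queue. No such design can achieve $B=2^{\Omega(M)}$.
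\end{remark}

\section{Related Work}\label{sec:rel}

\begin{itemize}
\item \emph{Priority queues:} The closest work is that of Tang \emph{et al.}~\cite{tang}. Our exponentially spaced levels follow their groups of multiplexers, and \eqref{eq:lip} plays the role of their bound on the change of a tag. Their multiplexers cost a logarithmic number of FDLs per level. Cheng \emph{et al.}~\cite{cheng22} refined that design, with an exponent still of order $\sqrt M$. Multi-port priority queues were constructed in~\cite{mimo}. Theorem~\ref{thm:lower} extends the storage argument of Sarwate and Anantharam~\cite{sa}.

\item \emph{Other buffers and routers:} Logarithmic-cost constructions are known for multiplexers~\cite{mux} and for FIFO and LIFO queues~\cite{fifo,lifo}. For those disciplines they are better than our general bound for exact emulation. Kogan and Keslassy~\cite{kk} count $2\times2$ switches and FDLs, and obtain order-optimal routers under a notion of emulation that allows a bounded extra delay. We allow none. We know of no earlier construction for arbitrary disciplines.

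\item \emph{Oblivious computation:} Moving data through levels of doubling size on a fixed schedule is classical~\cite{pf}. Thie\ss{}en and Vahrenhold~\cite{tv} reduce oblivious priority queues to linear-time partitioning at each level, and Sec.~\ref{sec:con} is a reduction of the same type. Their model allows arbitrary fixed access patterns, whereas FDLs provide only a few time shifts. The phases in Theorem~\ref{thm:rand} are analogous to the random tree paths in~\cite{jls,shi}.

\item \emph{Expanders and scheduling:} Pippenger~\cite{juggle} implemented expanders with delay lines, in order to minimize the memory of time-division networks. The expanders we use are those of Alon and Roichman~\cite{ar}. Dirichlet's theorem is a standard way to show that abelian Cayley graphs of small degree do not expand; see~\cite{fmt} for such bounds. Lemma~\ref{lem:freq} applies it at many scales and adds the classical Riesz product estimate. Finally, when one state attains every $W(s)$, the load equals $\sum_p1/\lambda(p)$, which is the density used in pinwheel scheduling~\cite{pin}.
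\end{itemize}

\section{Conclusion}\label{sec:end}

We have shown that the number of FDLs needed by any pausable, balanced buffer is determined by its load up to a factor $O(\log\log B)$. The factor is constant for buffers with at least $(\log B)^\delta$ inputs, and the upper bound is $O(\rho)$ if polynomially rare failures are allowed. For exact emulation in general, the factor cannot be constant.

Our bounds leave two gaps. The worst-case ratio $M^*/\rho$ lies between $(\log\log B)^{1/2-o(1)}$ and $O(\log\log B)$, and we have not determined its exponent. For an individual discipline with few inputs, such as the ordinary priority queue, our bounds for exact emulation also differ by a factor $\log\log B$. Theorem~\ref{thm:drift} shows that removing this factor requires information about the discipline beyond the function $W$.

\end{document}
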